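# Thin shell-shaped Bose-Einstein condensates in dual-species mixtures: Closing threshold and two-dimensional limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate of $N_2$ atoms can form a shell around a core of $N_1$ atoms of another species. We determine when such a shell can be made thin without opening. For $N_2\propto N_1^{7/15}$ and $N_1\to\infty$, we prove that the ground state of the coupled Gross-Pitaevskii equations is governed by the pressure of a one-dimensional film problem. A critical coupling, strictly inside the immiscible regime, separates two cases. On one side the shell stays closed down to the two-dimensional regime, where the core mediates an attraction between the shell atoms. On the other side it opens below a coverage of order one, even without gravity. We also obtain the asymptotically exact atom number needed to close the shell against a differential gravitational sag.

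*Introduction.*— Shell-shaped Bose-Einstein condensates (BECs) give access to superfluidity on a closed, curved surface [1]. Radio-frequency dressing [2] has produced ultracold bubbles in orbit [3]. Wolf *et al.* [4] proposed to support the shell instead by a repulsive core of a second species, building on earlier studies of phase separation [5]. For one pair of atom numbers they found $^{87}$Rb-$^{41}$K shells in the window $72\,a_0\lesssim a_{12}\lesssim118\,a_0$, and they computed numerically how gravity opens them. Mixture shells have since been realized with sodium and rubidium [6,7].

Physics on a curved surface requires a shell that is both closed and thin, and the available theory does not settle whether mixtures can provide one. The Thomas-Fermi approximation [5] and its rigorous versions [8,9] treat macroscopic fractions of both species. Interface tension is known to favor asymmetric states [10], but a sharp interface has no meaning for a shell as thin as the healing length. The thin-shell treatment of Ref. [7] takes the core as a fixed background.

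In this Letter we keep both kinetic energies and the full response of the core, and we assume no symmetry of the ground state. We view the shell as a film adsorbed on the core. This viewpoint comes from the work of Indekeu and Van Schaeybroeck on prewetting at optical walls [11], and wetting has also been proposed for self-bound shells [12]. Here the substrate is the deformable surface of a trapped BEC. Complete proofs are given in the Supplemental Material.

*Thin-shell ground states.*— We minimize the Gross-Pitaevskii energy

$$
E=\int d^3x\Big\{\sum_{\alpha}\Big[\frac{\hbar^2|\nabla\psi_\alpha|^2}{2m_\alpha}+V_\alpha|\psi_\alpha|^2\Big]+\frac12\sum_{\alpha,\alpha'}g_{\alpha\alpha'}|\psi_\alpha|^2|\psi_{\alpha'}|^2\Big\}\tag{1}
$$

at fixed $N_1$ and $N_2$. The potentials are $V_\alpha=m_\alpha\omega_\alpha^2\mathbf x^2/2+m_\alpha gz$, and $g_{\alpha\alpha'}=2\pi\hbar^2a_{\alpha\alpha'}(m_\alpha^{-1}+m_{\alpha'}^{-1})>0$. Gravity separates the trap centers by $\Delta=g|\omega_1^{-2}-\omega_2^{-2}|$. We define

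$$
\kappa=\frac{m_1}{m_2},\qquad\beta=\frac{m_2\omega_2^2}{m_1\omega_1^2},\qquad\gamma=\frac{g_{12}}{g_{11}},\qquad\lambda=\frac{g_{22}}{g_{11}}.
$$

The mixture is immiscible for $\lambda<\gamma^2$. Throughout we assume

$$
\beta<\bar\gamma\equiv\min(\gamma,\sqrt\lambda),\tag{2}
$$

which makes species 2 float to the surface.

Let $m_1\omega_1^2R^2/2$ be the chemical potential of the core alone, measured from its trap minimum. Its surface has the width $\delta=(\ell^4/2R)^{1/3}$, where $\ell^2=\hbar/m_1\omega_1$ [13]. The ratio $h=\delta/R$ vanishes as $N_1^{-4/15}$. We take $N_1\to\infty$ at fixed coverage $\sigma>0$ and tilt $\tau\ge0$,

$$
\sigma=\frac{N_2}{N_*},\qquad\tau=\frac{\beta\Delta}{\delta},\qquad N_*=\frac{R^2}{2a_{11}\delta}\simeq\frac{\ell}{2^{2/3}a_{11}}\Big(\frac{15N_1a_{11}}{\ell}\Big)^{7/15}.\tag{3}
$$

Table I shows that the reference case of Ref. [4] has small $h$ and a coverage of order one.

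**Table I.** The $^{87}$Rb-$^{41}$K case of Ref. [4] ($N_1=10^6$, $N_2=10^5$), with the Thomas-Fermi value of $R$ and $g_E=9.81$ m/s².

| $\kappa$ | $\beta$ | $\lambda$ | $\gamma$ | $h$ | $N_*$ | $\sigma$ | $\tau$ |
|---|---|---|---|---|---|---|---|
| 2.12 | 0.878 | 1.27 | $a_{12}/(64.1\,a_0)$ | 0.044 | $2.9\times10^4$ | 3.5 | $66\,g/g_E$ |

We measure lengths in $\delta$, energies in $\epsilon=\hbar^2/2m_1\delta^2$ and densities in $\epsilon/g_{11}$. The origin is the center of the core trap, and the polar axis points to the center of the shell trap. In the coordinate $y=(r^2-R^2)/2R\delta$, the bare core approaches the Hastings-McLeod solution $q>0$ of $q''=yq+q^3$, with $q^2\simeq-y$ inside and $q\to0$ outside [13–15].

A film with core amplitude $qu$ and shell amplitude $\phi$ has the grand potential

$$
G_\mu[u,\phi]=\int_{-\infty}^{\infty}\!dy\Big[q^2u'^2+\tfrac12q^4(1-u^2)^2+\kappa\phi'^2+(\beta y-\mu+\gamma q^2u^2)\phi^2+\tfrac\lambda2\phi^4\Big]\tag{4}
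$$

and the coverage $\int\phi^2dy$. Its pressure $p(\mu)=-\min G_\mu$ vanishes up to a value $\mu_c$ and is positive and strictly convex beyond it. We write $\langle\cdot\rangle$ for the average over directions $\mathbf n$, and $N_*s(\mathbf n)/4\pi$ for the number of shell atoms per solid angle.

**Result 1.** *Let $\mu$ be the unique point at which $\sigma$ is a subgradient of $P(\mu)=\langle p(\mu+\tau\cos\theta)\rangle$. For any sequence of ground states, the radial profile $(r/R)^{1/2}|\psi_2|$ approaches the set of shell amplitudes minimizing $G_{\mu+\tau\cos\theta}$, in mean square over $y$ and $\mathbf n$. For $\tau>0$, in particular,*

$$
\big\langle|s(\mathbf n)-p'(\mu+\tau\cos\theta)|\big\rangle\to0.\tag{5}
$$

The shell is therefore hollow, with a thickness of order $\delta\ll R$. We call it *closed* if the solid angle on which $s<\xi$ tends to zero as $N_1\to\infty$ and then $\xi\to0$. Otherwise we call it *open*.

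*Two-dimensional limit and dewetting.*— A single shell atom is bound to the surface by $H=-\kappa\partial_y^2+\beta y+\gamma q^2$. Let $\nu$ be the lowest eigenvalue of $H$ and $\chi>0$ its normalized eigenfunction. Define

$$
\Lambda=\lambda\int\chi^4-2M,\qquad M=\max_v\int\big(2\gamma q^2\chi^2v-q^2v'^2-2q^4v^2\big).\tag{6}
$$

The term $-2M<0$ arises because shell atoms indent the core. It is a surface analog of the induced attraction in bulk mixtures [16]. It has the same order in $h$ as the direct repulsion, so the core cannot be treated as rigid, however few atoms the shell contains.

**Result 2.** *There is a critical coupling $\lambda_c(\kappa,\beta,\gamma)$, given by Eq. (S7), with*

$$
2M\Big/\!\int\chi^4\ \le\ \lambda_c\ <\ \gamma^2.\tag{7}
$$

*(a) If $\lambda>\lambda_c$, then $\mu_c=\nu$ and $\Lambda>0$. As $\mu\downarrow\nu$, the normalized film profile tends to $\chi$ and $p\simeq(\mu-\nu)^2/2\Lambda$. For $\tau=0$ the shell is closed at every $\sigma>0$.*

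*(b) If $\lambda<\lambda_c$, then $\mu_c<\nu$. The nonempty films at $\mu_c$ have a smallest coverage $\sigma_->0$ and a largest coverage $\sigma_+=p'(\mu_c+)$. For $\tau=0$ the shell is closed if $\sigma>\sigma_+$. If $\sigma<\sigma_-$, it leaves at least a fraction $1-\sigma/\sigma_-$ of the sphere bare, and the ground state breaks spherical symmetry.*

*(c) At fixed $\kappa,\beta,\lambda$, case (b) holds for all sufficiently large $\gamma$. If $\kappa\ge\sqrt\lambda$, it also holds for every $\gamma>\sqrt\lambda$ once $\beta$ is sufficiently close to $\sqrt\lambda$.*

In case (a) a dilute shell is frozen into one radial state. It is a two-dimensional Bose gas of density $\sigma/8\pi a_{11}\delta$ with the static coupling

$$
g_{\rm 2D}=g_{11}\Lambda/\delta .\tag{8}
$$

By Eq. (7), this case contains all miscible mixtures obeying Eq. (2) and a range of immiscible ones.

In case (b) the film dewets before it becomes dilute. The atom number needed to close it lies between $\sigma_-N_*$ and $\sigma_+N_*$, so the exponent $7/15$ is sharp. The two constants coincide unless several nonempty films coexist at $\mu_c$.

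Immiscibility is thus neither necessary nor sufficient for a thin closed shell. For the traps of Table I, case (a) is guaranteed for

$$
56.2\,a_0<a_{12}\le72.3\,a_0 ,\tag{9}
$$

which lies essentially below the window of Ref. [4]. For any larger $a_{12}$, part (c) shows that the film dewets when $\omega_{\rm K}$ is raised sufficiently close to $2\pi\times79.4$ Hz, where $\beta=\sqrt\lambda$.

*Feasibility of closing the shell against gravity.*— For $\tau>0$ the equation for $\mu$ reads $p(\mu+\tau)-p(\mu-\tau)=2\tau\sigma$. Its left side increases strictly wherever it is positive. By Eq. (5), a bare cap appears exactly when $\mu-\tau<\mu_c$. This gives the following criterion.

**Result 3.** *For $\tau>0$ the shell is closed if and only if $\sigma\ge\sigma_c$, where*

$$
\sigma_c=\frac{p(\mu_c+2\tau)}{2\tau}.\tag{10}
$$

*Below this threshold it covers the fraction $[p^{-1}(2\tau\sigma)-\mu_c]/2\tau$ of the sphere.*

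As $\tau\to0$, we have $\sigma_c\simeq\tau/\Lambda$ in case (a) and $\sigma_c\to\sigma_+>0$ in case (b). Better microgravity therefore permits arbitrarily dilute shells in the first case, but not in the second.

For large $\mu$ the pressure approaches its Thomas-Fermi form $p\simeq\mu^3/6D$. Taking $\tau\to\infty$ after $N_1\to\infty$, the critical atom number becomes

$$
\frac{N_2^c}{N_1}\simeq\frac{10\beta^2}{D}\frac{\Delta^2}{R^2},\qquad D=\frac{\beta(\bar\gamma-\beta)(\lambda-\bar\gamma\beta)}{\bar\gamma}.\tag{11}
$$

The stiffness $D$ grows with $a_{12}$ up to the miscibility boundary and is constant beyond it. Working at this boundary thus gives the largest tolerance to a strong tilt, and it also keeps the two-dimensional regime accessible.

*Summary.*— We have reduced the ground state of a thin mixture shell to a film problem. This yields the condition for a two-dimensional shell, its coupling constant, a dewetting transition, and the closing threshold at every tilt.

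The results hold within mean-field theory at zero temperature and are asymptotic in $N_1$, without error rates. Our notion of closure does not exclude holes of vanishing solid angle, although for $\tau=0$ we also construct exactly spherical ground states for every $\mu>\mu_c$. We have characterized $\lambda_c$, $\Lambda$ and $\sigma_\pm$ by one-dimensional variational problems but have not evaluated them numerically.

## Supplemental material

Below, $c$ and $C$ are positive constants independent of $h$, and $y_\pm=\max(\pm y,0)$. Taking moduli does not raise the energy, so all amplitudes are nonnegative.

### I. Surface variables

Set $\varrho=r/R=(1+2hy)^{1/2}$, with $y\ge-1/2h$. Up to constants, the two potentials are exactly $y$ and $\beta y-\tau\varrho\cos\theta$. The volume element is $h^{-2}\varrho\,dy\,d\mathbf n$.

The ground state $\eta>0$ of the core alone solves $-\nabla^2\eta+y\eta+\eta^3=0$. We write $\psi_1=\eta u$, $\psi_2=\phi$ and $d=\eta^2(1-u^2)$. Integration by parts gives the Lassoued-Mironescu identity [17],

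$$
\int\big(|\nabla\psi_1|^2+y\psi_1^2+\tfrac12\psi_1^4\big)=\int\big(\eta^2|\nabla u|^2+\tfrac12d^2-\tfrac12\eta^4\big).
$$

It also shows that the positive finite-energy solution $\eta$ is unique.

We use two published facts.

1. The function $q$ is positive and decreasing. It decays faster than exponentially as $y\to\infty$, and $q^2=-y+O(y^{-2})$ as $y\to-\infty$ [14,15].
2. In three dimensions, $\sup_y|\eta-q|\le Ch$. This is Theorem 1 of Ref. [15], with their $\varepsilon^2=2h^3$ and $q(y)=2^{-1/3}\nu_0(-2^{2/3}y)$.

Together they imply $|\eta^2-y_-|\le C$.

Up to a constant and a positive factor, minimizing Eq. (1) is the same as minimizing

$$
F_h=\big\langle G^h_{\mu,\tau\cos\theta}\big\rangle+h^2\Big\langle\int\frac{dy}{\varrho}\big(\eta^2|\nabla_{\mathbf n}u|^2+\kappa|\nabla_{\mathbf n}\phi|^2\big)\Big\rangle\tag{S1}
$$

for any fixed $\mu$. Here the energy of a single ray is

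$$
G^h_{\mu,t}=\int\varrho\,\big[\varrho^2(\eta^2u'^2+\kappa\phi'^2)+W\big]dy,\qquad W=\tfrac12d^2+(\beta y-\mu-t\varrho+\gamma\eta^2u^2)\phi^2+\tfrac\lambda2\phi^4 .\tag{S2}
$$

The constraints are $\langle\int\varrho\,d\,dy\rangle=0$ and $\langle s\rangle=\sigma$, with $s=\int\varrho\phi^2dy$. For $h=0$ we set $\varrho=1$ and $\eta=q$, so that $G^0_{\mu,t}=G_{\mu+t}$. All locally $H^1$ pairs of finite energy are admitted.

### II. The film pressure

Choose $\gamma'$ with $\beta<\gamma'<\bar\gamma$. Since $\gamma\eta^2u^2\ge\gamma'(\eta^2-d)$,

$$
W\ge\big(\tfrac12d^2-\gamma'd\phi^2+\tfrac\lambda2\phi^4\big)+(\gamma'\eta^2+\beta y-\mu-t\varrho)\phi^2 .\tag{S3}
$$

The first bracket is positive definite in $(d,\phi^2)$. For bounded $\mu,t$ and small $h$, the second is at least $c|y|-C$, because $\varrho\le1+h|y|$. Hence, for some $L_0$,

$$
W\ge c\big[d^2+\phi^4+(1+|y|)\phi^2\big]-C\,\mathbf 1_{|y|\le L_0}.\tag{S4}
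$$

**Lemma 1.** *Let $h_n\to0$, where $h_n=0$ is allowed, and let $t_n\to t$ and $\lambda_n\to\lambda$. Suppose that $G^{h_n}_{\mu,t_n}[u_n,\phi_n]$ is bounded above. Then a subsequence converges locally uniformly to a pair $(u,\phi)$, with $\varrho^{1/2}\phi_n\to\phi$ in $L^2(\mathbb R)$ and $G_{\mu+t}[u,\phi]\le\liminf G^{h_n}_{\mu,t_n}[u_n,\phi_n]$.*

*Proof.* On a bounded interval, $\eta$ and $\varrho$ converge uniformly to positive limits. Equation (S4) then bounds $u_n$ and $\phi_n$ in $H^1$ there, so a diagonal subsequence converges uniformly on each such interval, and weakly in $H^1$. The energy on $[-L,L]$ is lower semicontinuous, and for $L>L_0$ the remaining integrand is nonnegative. Letting $L\to\infty$ gives the inequality. The bound $\int_{|y|>L}\varrho\phi_n^2\le C/L$ gives the convergence in $L^2$. ∎

With $h_n=0$, the lemma shows that $G_\mu$ has minimizers, that they form a compact set, and that limits of minimizers are minimizers. Replacing $u$ by $\min(u,1)$ does not raise the energy, so we take $0\le u\le1$ for them.

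As a supremum of affine functions, $p$ is convex. The coverage of a minimizer at $\mu$ is a subgradient of $p$ at $\mu$. Taking limits from either side shows that both $p'(\mu-)$ and $p'(\mu+)$ occur as coverages.

The pair $(1,0)$ gives $p\ge0$, and Eq. (S3) gives $p=0$ for very negative $\mu$. The trial pair $(1,\sqrt s\chi)$ with small $s$ gives $\mu_c\le\nu$.

Suppose that $p$ were affine with positive slope on an interval. A minimizer at an interior point would then minimize $G_\mu$ on the whole interval. This is impossible, because the Euler-Lagrange equation for $\phi\neq0$ determines $\mu$. Thus $p$ is strictly convex beyond $\mu_c$. It is also superlinear by Sec. V, so $\mu$ in Result 1 exists and is unique.

### III. Reduction to the film

#### A. Upper bound

We construct states that obey both constraints and satisfy

$$
\limsup_{h\to0}F_h\le-P(\mu).\tag{S5}
$$

*Step 1: latitude bands.* For $\tau>0$ we have $\sigma=\langle p'(\mu+\tau\cos\theta)\rangle$. Divide the sphere into $K$ latitude bands of equal area. On band $j$ use a minimizer of $G_{\mu+\tau\cos\theta_j}$, with $\theta_j$ in that band. Since $p'$ is monotone, the mean coverage and mean energy are Riemann sums up to $O(1/K)$. They tend to $\sigma$ and $-P(\mu)$.

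For $\tau=0$ use two caps carrying minimizers of coverage $p'(\mu\pm)$. Choose their areas so that the mean coverage is $\sigma$.

*Step 2: cutoff.* Multiply each $\phi$ and $1-u$ by a cutoff that equals one on $[-L,L]$ and falls linearly to zero over a unit length. The changes in energy and coverage vanish as $L\to\infty$. For the potential terms this follows from Eq. (S4) and dominated convergence.

The derivative of the cutoff contributes the integrals of $\phi^2$ and $q^2(1-u)^2$ over the two transition intervals. The latter integrand is at most $d^2$ on the left and at most $q^2$ on the right. All these contributions are tails of convergent integrals.

*Step 3: smoothing.* Interpolate linearly between neighboring bands over strips of angular width $h$. At fixed $K$ and $L$, the strips contribute $O(h)$ to both terms of Eq. (S1). Elsewhere $G^h_{\mu,t}\to G_{\mu+t}$, because the pairs equal $(1,0)$ outside a fixed interval.

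*Step 4: normalization.* Multiply $\phi$ by a constant that restores $\langle s\rangle=\sigma$. This constant tends to one with the preceding errors.

The core number is off by $O(1)$, compared with the total $I=\int\varrho\eta^2dy\ge ch^{-2}$. We restore it by multiplying $u$ by $1+a$, with $a=O(1/I)$. This costs $O(a)$ for $|y|\le L+1$. Elsewhere it costs at most $Ca^2I\sup\eta^2=O(h)$.

Taking $h\to0$, then $L\to\infty$, then $K\to\infty$ proves Eq. (S5) for the ground states.

#### B. Lower bound and convergence

For a ground state, define the excess energy of a ray as

$$
J_h(\mathbf n)=G^h_{\mu,\tau\cos\theta}+p(\mu+\tau\cos\theta).
$$

Lemma 1 and the continuity of $p$ give $J_h\ge-o(1)$ uniformly in $\mathbf n$. The angular term in Eq. (S1) is nonnegative, so Eq. (S5) gives $\langle J_h\rangle\le o(1)$. Hence $\langle|J_h|\rangle\to0$.

Every subsequence therefore has a further subsequence along which $J_h(\mathbf n)\to0$ for almost all $\mathbf n$. For such a direction, Lemma 1 shows that the $L^2$ distance from $\varrho^{1/2}\phi$ to the minimizers of $G_{\mu+\tau\cos\theta}$ tends to zero. By Eq. (S4) its square is at most $C(1+|J_h|)$, so its angular mean tends to zero as well.

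Finally, $p$ is differentiable outside a countable set, which gives Eq. (5). This proves Result 1, and with it Result 3.

#### C. Exactly spherical ground states

Let $\tau=0$ and $\mu>\mu_c$, and minimize $F_h$ without constraints. A minimizer exists because both traps are confining, and it has $u\le1$. Choose a ray whose energy does not exceed the average and copy it to all directions. This lowers $F_h$ unless the angular gradients vanish, so every minimizer is spherical.

Such a state is a ground state for its own atom numbers. Any other ground state with these numbers minimizes the same functional and is spherical too. By Secs. III A and III B, the coverage approaches the interval $[p'(\mu-),p'(\mu+)]$.

It remains to check that the core number is $N_1[1+o(1)]$, that is, $\int\varrho\,d\,dy=o(I)$. The region $y<h^{-2}$ contributes $O(h^{-5/4})$, by Eq. (S4) and the Cauchy-Schwarz inequality. The equation for $\eta$ implies $\int\varrho y_+\eta^2\le\int\varrho y_-\eta^2\le I/2h$, so the remaining region contributes at most $hI/2$.

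### IV. Dilute films and dewetting

#### A. Expansion at small coverage

With $d=q^2(1-u^2)$, Eq. (4) becomes

$$
G_\mu=\int\big(q^2u'^2+\tfrac12d^2-\gamma d\phi^2+\tfrac\lambda2\phi^4\big)+\int\phi(H-\mu)\phi .\tag{S6}
$$

By Eq. (2), $H$ has a discrete spectrum, and its ground state is simple. We define

$$
\lambda_c=\sup_{u,\ \phi\neq0}\frac{\int\big(2\gamma d\phi^2-2q^2u'^2-d^2\big)-2\int\phi(H-\nu)\phi}{\int\phi^4}.\tag{S7}
$$

Then $G_\nu\ge\frac12(\lambda-\lambda_c)\int\phi^4$, and $G_\nu$ takes negative values if $\lambda<\lambda_c$. Completing the square gives $\lambda_c\le\gamma^2$.

The maximum in Eq. (6) is attained in the Hilbert space $X$ with squared norm $\int(q^2v'^2+2q^4v^2)$. The maximizer $v$ is nonzero. It cannot be constant, because $\int q^4=\infty$. Completing the square therefore gives

$$
0<2M<\gamma^2\int\chi^4 .\tag{S8}
$$

Bounded functions are dense in $X$. Inserting $u=1-sv$ and $\phi=\sqrt s\chi$ with bounded $v$ into Eq. (S6), and letting $v$ approach the maximizer, yields trial states with

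$$
G_\mu=(\nu-\mu)s+[\Lambda/2+o(1)]s^2,\qquad s\to0 .\tag{S9}
$$

At $\mu=\nu$ this proves the first inequality in Eq. (7).

**Lemma 2.** *Let $\mu_n$ be bounded and $\lambda_n\to\lambda$. Consider pairs with $0\le u_n\le1$, $G_{\mu_n}\le0$ and coverages $0<s_n\to0$. Then $G_{\mu_n}\ge(\nu-\mu_n)s_n-Cs_n^2$. If also $\mu_n\to\nu$, then $\chi_n=\phi_n/\sqrt{s_n}\to\chi$ in $H^1$, and*

$$
G_{\mu_n}\ge(\nu-\mu_n)s_n+[\Lambda/2-o(1)]s_n^2 .
$$

*Proof.* Completing the square in Eq. (S6) and using $\int\chi_n^4\le\|\chi_n'\|_2$ gives

$$
0\ge G_{\mu_n}/s_n\ge\int\chi_n(H-\mu_n)\chi_n-\tfrac12\gamma^2s_n\|\chi_n'\|_2 .
$$

Since $H\ge-\kappa\partial_y^2-C$, the norms $\|\chi_n'\|_2$ are bounded. The first claim follows. If $\mu_n\to\nu$, the same inequality gives $\int\chi_n(H-\nu)\chi_n\to0$. The spectral gap and $\chi_n\ge0$ then imply $\chi_n\to\chi$ in $H^1$.

Set $v_n=(1-u_n)/s_n$ and $e_n=d_n/s_n=q^2(1+u_n)v_n$. The first three terms of Eq. (S6) equal $s_n^2T_n$, where

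$$
T_n=\int\big(q^2v_n'^2+\tfrac12e_n^2-\gamma e_n\chi_n^2\big).
$$

Along any subsequence on which $T_n$ is bounded above, $e_n$ is bounded in $L^2$. Since $e_n\ge q^2v_n\ge0$, the functions $v_n$ are bounded in $X$. Pass to a weak limit $v$. Then $u_n\to1$ locally uniformly, and $e_n\to2q^2v$ weakly in $L^2$. Because $\chi_n^2\to\chi^2$ strongly in $L^2$,

$$
\liminf T_n\ge\int\big(q^2v'^2+2q^4v^2-2\gamma q^2\chi^2v\big)\ge-M .
$$

The last two terms of Eq. (S6) are at least $[\frac\lambda2\int\chi^4-o(1)]s_n^2+(\nu-\mu_n)s_n$. Adding the two bounds proves the lemma. ∎

#### B. The two regimes

*The strict inequality $\lambda_c<\gamma^2$.* Suppose that $\lambda_c=\gamma^2$. For $\lambda_n\uparrow\gamma^2$, the minimizers of $G_\nu$ have negative energy. By Lemma 1 a subsequence converges to a pair with $G_\nu\le0$ at $\lambda=\gamma^2$. At this coupling

$$
G_\nu=\int\big[q^2u'^2+\tfrac12(d-\gamma\phi^2)^2\big]+\int\phi(H-\nu)\phi ,
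$$

so each term vanishes. Thus $u$ is constant, finite energy forces $u=1$, and then $\phi=0$. Hence $s_n\to0$. Equation (S8) gives $\Lambda>0$ at $\lambda=\gamma^2$, so Lemma 2 makes the energies positive for large $n$. This is a contradiction.

*Case (a).* For $\lambda>\lambda_c$ we have $G_\nu\ge0$, with equality only if $\phi=0$. Thus $\mu_c=\nu$, and by Lemma 1 the coverages of minimizers vanish as $\mu\downarrow\nu$. Equation (7) gives $\Lambda\ge(\lambda-\lambda_c)\int\chi^4>0$.

Lemma 2 now gives the convergence of the profile and $p\le[1+o(1)](\mu-\nu)^2/2\Lambda$. Equation (S9) with $s=(\mu-\nu)/\Lambda$ gives the reverse bound. For $\tau=0$, every $\sigma>0$ corresponds to $\mu>\mu_c$. There all minimizers have coverage at least $p'(\mu-)>0$, so the shell is closed by Result 1.

*Case (b).* For $\lambda<\lambda_c$ we have $p(\nu)>0$, so $\mu_c<\nu$. The first part of Lemma 2 then bounds the coverages of nonempty minimizers away from zero, for $\mu$ at or slightly above $\mu_c$. By Lemma 1, nonempty minimizers exist at $\mu_c$, and their coverages form a compact set with endpoints $0<\sigma_-\le\sigma_+$.

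Let $\tau=0$. If $\sigma>\sigma_+$, then $\mu>\mu_c$ and the shell is closed. If $\sigma<\sigma_-$, then $\mu=\mu_c$, and $s(\mathbf n)$ approaches the set $\{0\}\cup[\sigma_-,\sigma_+]$ in the mean. Since $\langle s\rangle=\sigma$, the covered fraction is asymptotically at most $\sigma/\sigma_-$.

#### C. Sufficient conditions for dewetting

It suffices to show $\mu_c<\nu$, since $\lambda\ge\lambda_c$ would give $G_\nu\ge0$ and $\mu_c=\nu$.

*Large repulsion.* Take $u=\min(1,y_-)$ and any smooth $\phi\neq0$ supported in $[0,1]$. The species do not overlap, so this pair gives an upper bound on $\mu_c$ that is independent of $\gamma$.

On the other hand, $q^2\ge c_Y(1+|y|)$ on every half-line $y\le Y$, with $c_Y>0$. For any $Y>0$ and large enough $\gamma$, we thus have $\beta y+\gamma q^2\ge\beta Y$ everywhere. Hence $\nu\to\infty$ as $\gamma\to\infty$.

*Weak buoyancy.* Let $\gamma>\sqrt\lambda$ and $\kappa\ge\sqrt\lambda$, and first set $\beta=\sqrt\lambda$. Then

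$$
H=\beta(-\partial_y^2+y+q^2)-(\kappa-\beta)\partial_y^2+(\gamma-\beta)q^2 .
$$

The first operator is nonnegative, because it annihilates $q>0$. Therefore $\nu\ge(\gamma-\beta)\int q^2\chi^2>0$.

Set $\mu=\nu/2$, and for large $T$ let $u$ fall linearly from one to zero on $[-T-T^{-1/2},-T]$. Take $\phi^2=(\mu-\beta y)/\lambda$ on $[-T,0]$. Cut $\phi$ off linearly inside this interval, over a length $T^{-1/2}$ at the left end and a unit length at the right end.

The species do not overlap. The gradient terms and the transition layers cost $O(T^{3/2})$, so

$$
G_\mu=\frac{T^3}{6}-\int_{-T}^0\frac{(\mu-\beta y)^2}{2\lambda}dy+O(T^{3/2})=-\frac{\mu T^2}{2\beta}+O(T^{3/2}).
$$

Fix $T$ so that this is negative. The trial energy and $\nu$ are continuous in $\beta$. Hence $\mu_c<\mu<\nu$ for all $\beta$ slightly below $\sqrt\lambda$, which completes the proof of Result 2.

### V. Thick films

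For $t\ge0$ define

$$
w(t,m)=\max_{a,b\ge0}\big[-\tfrac12(t-a)^2+(m-\gamma a)b-\tfrac\lambda2b^2\big].
$$

This function is continuous and homogeneous of degree two. It vanishes for $m\le\gamma't$, by the estimate used in Eq. (S3). Dropping the gradients gives $p\le\int w(q^2,\mu-\beta y)dy$. With $y=\mu Y$, dominated convergence yields

$$
\limsup_{\mu\to\infty}p/\mu^3\le p_\infty\equiv\int w(Y_-,1-\beta Y)\,dY .
$$

For the reverse bound take $u=U(y/\mu)$ and $\phi=\sqrt\mu\,\Phi(y/\mu)$, with $1-U$ and $\Phi$ smooth and compactly supported. The gradient terms are $O(1)$. The pointwise maximizers, which have $a\le t$, can be approximated in $L^4$ by such $U$ and $\Phi$. Hence $p/\mu^3\to p_\infty$.

Differentiating $\int w(Y_-,\mu-\beta Y)dY=\mu^3p_\infty$ at $\mu=1$ gives $3p_\infty=\int b\,dY$, where $b(Y)$ is the maximizing shell density. Its graph is a triangle:

- For $\gamma\le\sqrt\lambda$, the base is $-1/(\gamma-\beta)<Y<1/\beta$ and the height is $1/(\lambda-\gamma\beta)$.
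- For $\gamma>\sqrt\lambda$, the species do not overlap, and $b=(1-\beta Y)/\lambda$ on $-1/(\sqrt\lambda-\beta)<Y<1/\beta$.

In both cases the area is $1/2D$, so $p\simeq\mu^3/6D$ and $\sigma_c\simeq2\tau^2/3D$. Equation (11) follows from Eq. (3), $\delta^3=\ell^4/2R$ and $N_1\simeq R^5/15a_{11}\ell^4$.

## References

[1] A. Tononi and L. Salasnich, *Shell-shaped atomic gases*, arXiv:2309.15710.

[2] O. Zobay and B. M. Garraway, Phys. Rev. Lett. **86**, 1195 (2001).

[3] R. A. Carollo *et al.*, Nature **606**, 281 (2022).

[4] A. Wolf, P. Boegel, M. Meister, A. Balaž, N. Gaaloul, and M. A. Efremov, arXiv:2110.15247.

[5] T.-L. Ho and V. B. Shenoy, Phys. Rev. Lett. **77**, 3276 (1996); F. Riboli and M. Modugno, Phys. Rev. A **65**, 063614 (2002).

[6] F. Jia *et al.*, Phys. Rev. Lett. **129**, 243402 (2022).

[7] Z. Huang *et al.*, arXiv:2503.12318.

[8] A. Aftalion, B. Noris, and C. Sourdis, arXiv:1403.4695; C. Gallo, arXiv:1407.4974.

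[9] M. Goldman and B. Merlet, arXiv:1505.07234.

[10] P. Ao and S. T. Chui, Phys. Rev. A **58**, 4836 (1998); A. A. Svidzinsky and S. T. Chui, arXiv:cond-mat/0211118.

[11] J. O. Indekeu and B. Van Schaeybroeck, Phys. Rev. Lett. **93**, 210402 (2004); B. Van Schaeybroeck and J. O. Indekeu, arXiv:1409.6485.

[12] F. Ancilotto, arXiv:2605.28469.

[13] F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, 4213 (1996).

[14] S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal. **73**, 31 (1980).

[15] C. Gallo and D. Pelinovsky, *On the Thomas-Fermi ground state in a harmonic potential*, arXiv:0911.3913.

[16] J. Bardeen, G. Baym, and D. Pines, Phys. Rev. **156**, 207 (1967).

[17] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
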